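\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sech}{sech}
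\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Branching laws in rank one]{Branching laws for complementary series and related unitary representations of rank one semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group of real rank one and $H$ a connected non-amenable reductive subgroup. We decompose under $H$ every complementary series of $G$, spherical or not. The restriction is that of the corresponding unitary principal series together with an explicit finite sum of complementary series of $H$. For an arbitrary irreducible unitary representation of $G$ we determine the non-tempered part of the restriction. We also decompose the unitarizable quotients of the spherical principal series of $SU(n,1)$, $Sp(n,1)$ and $F_{4(-20)}$ under $S(U(m,1)\times U(n-m))$, $Sp(m,1)\times Sp(n-m)$ and $Spin(8,1)$.
\end{abstract}

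\maketitle

\section{Introduction}

For a unitary principal series of a semisimple Lie group $G$, Mackey theory turns the restriction to a subgroup $H$ into harmonic analysis on the $H$-orbits in a flag manifold. This fails for the complementary series, whose inner product is not local, and new discrete components can appear. They are relevant to automorphic forms through the restriction principle of Burger and Sarnak \cite{BS}.

Let $G$ have real rank one. Speh and Venkataramana \cite{SV} found such a component for the pair $(SO(n,1),SO(n-1,1))$. Zhang \cite{Z} found one in the spherical complementary series for $(SO_0(n,1;\bF),SO_0(n-1,1;\bF))$, $\bF=\mathbb R,\mathbb C,\mathbb H$, and for $(F_{4(-20)},Spin(8,1))$. For the classical pairs he also found one in the unitarizable quotients of the spherical principal series. Finitely many further components were constructed by Speh and Zhang \cite{SZ} and by M\"ollers, \O rsted and Zhang \cite{MOZ}. In \cite{SZ} similar results are predicted for the non-spherical complementary series of all rank one groups. The intertwining operators between spherical principal series were classified by Kobayashi and Speh \cite{KS} and by Frahm and Weiske \cite{FW}; the latter authors name the full decomposition as an expected application.

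Full decompositions are known for the real hyperbolic groups. Mukunda \cite{Mu} treated $SO(3,1)$. M\"ollers and Oshima \cite{MO} treated the constituents of the spherical principal series of $O(n,1)$ under symmetric subgroups, and Weiske \cite{We} the representations on differential forms under $O(n-1,1)$. (We recall that the thesis from which \cite{We} is drawn may also cover scalar representations of $U(n,1)$ under $U(n-1,1)$. We have not confirmed this, and claim no priority for that case.)

Here we solve the problem for all complementary series of all rank one groups, under all closed connected non-amenable reductive subgroups. As in \cite{Z}, the principal series $I(\sigma,\nu)$ is parametrized so that the unitary axis is $\operatorname{Re}\nu=\rho$, and objects attached to $H$ carry a $\flat$. For $\nu<\rho$ we write $J(\sigma,\nu)$ for the irreducible submodule of $I(\sigma,\nu)$. Let $\cP_j$ be the space of polynomials of degree $j$ on $\bar\fn/\bar\fn_H$, where the root space $\fg_{-i}$ has degree $i$. Our results are as follows; the detailed statements are Theorems \ref{thm:cs}, \ref{thm:nt} and \ref{thm:sph}.

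\begin{theorem}\label{thm:main}
Let $G$ and $H$ be as in Section 2.1, and let $\nu<\rho$.
\begin{enumerate}
\item If $I(\sigma,\nu)$ is a complementary series, then
\[
I(\sigma,\nu)\big|_H\;\cong\; I(\sigma,\rho)\big|_H\;\oplus\sum_{0\le j<\rho_H-\nu}^{\oplus} I^\flat(\cP_j\otimes\sigma,\nu+j).
\]
The first term is tempered and its decomposition is \eqref{eq:planch}. The second is a finite sum of complementary series of $H$.
\item Let $J(\sigma,\nu)$ be any non-tempered irreducible unitary representation of $G$. Its restriction is the sum of a tempered representation and of
\[
\sum_{0\le j<\rho_H-\nu}^{\oplus} J^\flat(\cL_j^\flat,\nu+j).
\]
Here $\cL^\flat_j$ is the space of $\bar\fn_H$-invariant vectors of weight $\nu+j$ in the irreducible $\fg$-module with lowest weight $(\sigma,\nu)$.
\item For the pairs $(G,H)$ listed in Section 5.1, the unitarizable quotients $\cW_k$ of the spherical principal series decompose as in \eqref{eq:Wk}. Each of them contains infinitely many discrete series of $H$.
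\end{enumerate}
\end{theorem}

Tempered representations have tempered restrictions, so (2) gives the non-tempered spectrum for the whole unitary dual of $G$. Part (1) shows that the condition $\nu<\rho_H$ of \cite[Theorem 1.1]{Z} is sharp. Part (3) disproves the suggestion at the end of \cite{Z} that the quotients for $F_{4(-20)}$ have no discrete component under $Spin(8,1)$. We obtain unitary equivalences and multiplicities, but not explicit Plancherel densities as in \cite{MO,We}. In (2) we locate the tempered part inside a known representation, but we do not compute its multiplicities in general.

The proof separates the boundary sphere $S^\flat$ of $H$ from its complement in the boundary sphere $S$ of $G$. Derivatives of order $j$ have traces on $S^\flat$ when $\nu+j<\rho_H$, and these traces give the non-tempered components. The functions with vanishing traces are compared with an $L^2$-space on $S\setminus S^\flat$. Several of the ideas have a history. That discrete components should come from a trace theorem is proposed in the introduction of \cite{Z}, and goes back to Neretin and Olshanski \cite{NO}. The filtration by normal derivatives was used for holomorphic representations by Jakobsen and Vergne \cite{JV}, and its relation to singular vectors is studied in \cite{KOSS}. The use of polar decomposition is Mackey's form of Schur's lemma, as in the restriction principle of \'Olafsson and \O rsted \cite{OO}.

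\section{Preliminaries}

\subsection{Rank one groups and their subgroups}
Let $G$ be a connected simple Lie group with finite center and real rank one. Let $\theta$ be a Cartan involution, $K=G^\theta$ and $\fg=\fk+\fp$. Throughout, $H\neq G$ is a closed connected $\theta$-stable subgroup such that $\fp_H=\fh\cap\fp$ has dimension at least two. Then $H$ is reductive of real rank one, with compact center and maximal compact subgroup $L=K\cap H$.

Choose $H_0\in\fp_H$ so that the positive eigenvalues of $\ad H_0$ on $\fg$ are $1$, or $1$ and $2$. Write $\fg_i$ for the eigenspaces and $a_t=\exp tH_0$. Let $P=MAN$ be the corresponding parabolic subgroup and $\bar N=\theta N$. Intersections with $H$ carry the subscript $H$. We put
\[
\rho=\tfrac12\operatorname{tr}(\ad H_0|_{\fn}),\qquad \rho_H=\tfrac12\operatorname{tr}(\ad H_0|_{\fn_H}).
\]
Thus both are measured with the same $H_0$. We identify $S=G/P=K/M$ with the sphere in $\fp$ through $H_0$, and set
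\[
S^\flat=H/P_H=S\cap\fp_H,\qquad \Omega=S\setminus S^\flat,\qquad \Sigma=S\cap\fp_H^\perp .
\]
Let $w\in L$ represent the nontrivial element of the Weyl group. The sphere $S$ is covered by the charts $\bar N$ and $w\bar N$. In the first chart $S^\flat\cap\bar N=\bar N_H$ and $\Omega=\bar N\setminus\bar N_H$.

The group $\bar N$ has the dilations $\delta_\ep x=a_txa_{-t}$, $\ep=e^{-t}$. Degrees and homogeneity always refer to them, and $|\cdot|$ is a homogeneous norm; see \cite[Chapter 1]{FS}. The homogeneous dimensions of $\bar N$ and $\bar N_H$ are $2\rho$ and $2\rho_H$. Let $\fs$ be the orthogonal complement of $\bar\fn_H$ in $\bar\fn$. The map $(y,s)\mapsto y\exp s$ from $\bar N_H\times\fs$ to $\bar N$ is a diffeomorphism with constant Jacobian that commutes with dilations. The set $\{s\in\fs:|s|\le\ep\}$ has volume $C\ep^{2(\rho-\rho_H)}$.

\subsection{Principal series and intertwining operators}
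Let $(\sigma,V)$ be an irreducible unitary representation of $M$. We denote by $I(\sigma,\nu)$ the space of smooth $f:G\to V$ with
\[
f(gma_tn)=e^{-\nu t}\sigma(m)^{-1}f(g).
\]
The group acts by left translations, written $\pi$. For real $\nu$ the pairing
\[
(f,g)=\int_K\langle f,g\rangle=\int_{\bar N}\langle f,g\rangle,\qquad f\in I(\sigma,\nu),\quad g\in I(\sigma,2\rho-\nu),
\]
is invariant. We write $L^2(S)$ for the $L^2$-sections of $K\times_MV$. In branching laws we use the same symbol for a unitarizable module and its completion.

We need the following form of the Langlands classification; see \cite[Chapters VII, VIII, XVI]{Kn} and \cite[Chapter 5]{Wa}. For real $\nu<\rho$ the Harish-Chandra module of $I(\sigma,\nu)$ has a unique irreducible submodule $J(\sigma,\nu)$. These modules are non-tempered and pairwise inequivalent, and every non-tempered irreducible unitary representation is one of them. Suppose $J(\sigma,\nu)$ is unitarizable. Then the convergent Knapp--Stein integral, suitably normalized, is a continuous intertwining operator
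\[
\Lambda:I(\sigma,2\rho-\nu)\to I(\sigma,\nu),\qquad (\Lambda g,g)\ge0,
\]
which is bounded on $L^2(S)$. The unitary representation is the completion $\cH$ of the image $E$ of $\Lambda$ for the inner product
\begin{equation}\label{eq:ip}
\langle f,\Lambda g\rangle_{\cH}=(f,g),\qquad f\in E.
\end{equation}
By \eqref{eq:ip} and the boundedness of $\Lambda$, the space $\cH$ embeds continuously in $L^2(S)$.

If moreover $I(\sigma,\nu)$ is irreducible, it is called a \emph{complementary series}. Then $\Lambda$ has a continuous inverse, by the Casselman--Wallach theorem \cite[Chapter 11]{Wa}. Complementary series with $\nu>\rho$ are equivalent to those with $\nu<\rho$.

For $H$ we write $I^\flat(U,\mu)$ and $J^\flat(U,\mu)$, extended additively to reducible $M_H$-modules $U$. If $\dim U<\infty$ and $\mu<\rho_H$, a completely reducible submodule of $I^\flat(U,\mu)$ lies in $J^\flat(U,\mu)$. It therefore equals $J^\flat(U',\mu)$, where $U'\subset U$ is the space of its values at the identity $e$.

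\begin{lemma}\label{lem:kernel}
Let $\mu\in\mathbb R$. A continuous intertwining operator $B:I(\sigma,2\rho-\mu)\to I(\sigma,\mu)$ is given on $C_c^\infty(\bar N,V)$ by $Bg=g*\kappa$. The matrix-valued distribution $\kappa$ is homogeneous of degree $-2\mu$ and smooth away from $e$.
\end{lemma}

\begin{proof}
The operator commutes with left translations by $\bar N$, so it is a convolution. On $I(\sigma,\nu)$ we have
\begin{equation}\label{eq:dil}
\pi(a_{-t})f=\ep^{\nu}f\circ\delta_\ep\quad\text{on }\bar N,\qquad \ep=e^{-t},
\end{equation}
which gives the degree. The distribution $g\mapsto Bg(e)$ is $N$-invariant and $N$ is transitive on $S\setminus\{eP\}$. This gives the smoothness.
\end{proof}

\subsection{Decomposition of $L^2(\Omega,\sigma)$}
Define $\eta(g)$ by $g\in Ka_{\eta(g)}N$, and let $r(g)=\inf_{h\in H}e^{\eta(hg)}$. Then $r(hgma_tn)=e^tr(g)$, and $r\le1$ on $K$.

\begin{lemma}\label{lem:r}
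The function $r$ is positive and continuous over $\Omega$, and $r(y\exp s)\asymp|s|$ on $\bar N$.
\end{lemma}

\begin{proof}
Let $g$ range over a compact set lying over $\Omega$, and write $h=l_1a_tl_2$ with $l_1,l_2\in L$ and $t\ge0$. Then $l_2g=xp$ with $x\in\bar N$ and $p\in P$ bounded. Hence $\eta(hg)=\eta\big((a_txa_{-t})a_tp\big)=t+O(1)$. So the infimum may be taken over a compact subset of $H$, which proves the first claim. On $\bar N$ the function $r$ is left $\bar N_H$-invariant and homogeneous of degree one, which proves the second.
\end{proof}

For $\nu<\rho$ and $f\in I(\sigma,\nu)$ put
\[
\|f\|_\Omega^2=\int_K|f|^2r^{2(\nu-\rho)}=\int_{\bar N}|f|^2r^{2(\nu-\rho)}.
\]
This norm is $H$-invariant and dominates the norm of $L^2(S)$. Let $L^2(\Omega,\sigma)\subset L^2(S)$ be the space of measurable sections for which it is finite. The smooth sections with compact support in $\Omega$ form a dense subspace, denoted $C_c^\infty(\Omega)$. Multiplication by $r^{\nu-\rho}$ identifies $L^2(\Omega,\sigma)$ with the restriction to $H$ of the unitary principal series $I(\sigma,\rho)$.

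As $G/K$ is negatively curved, each point of $\Omega$ is the end point of a unique geodesic ray that leaves $H/L$ orthogonally. Thus $\Omega\cong H\times_L\Sigma$ and $L^2(\Omega,\sigma)\cong\Ind_L^H\cU$, where $\cU$ is the space of $L^2$-sections of $K\times_MV$ over $\Sigma$. Harish-Chandra's Plancherel theorem \cite[Chapter 13]{Wa} and Frobenius reciprocity give
\begin{equation}\label{eq:planch}
I(\sigma,\rho)\big|_H\cong L^2(\Omega,\sigma)\cong\int_{\mathbb R_+}^{\oplus}I^\flat(\cU,\rho_H+\mathrm it)\,dt\;\oplus\;\sum_D^{\oplus}m(D)\,D .
\end{equation}
Here $D$ runs over the discrete series of $H$, and $m(D)=\sum_{\gamma\in\widehat L}[D:\gamma]\,[\cU:\gamma]$.

\subsection{Two general principles}
The first is Mackey's form of Schur's lemma.

\begin{lemma}\label{lem:polar}
Let $T$ be a closed, densely defined intertwining operator between unitary representations of $H$. Then $(\ker T)^\perp$ is unitarily equivalent to the closure of the range of $T$.
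\end{lemma}

\begin{proof}
The partial isometry in the polar decomposition of $T$ commutes with $H$.
\end{proof}

The second concerns admissible modules, that is, modules with finite $L$-multiplicities. If an admissible module maps with dense image into a unitary representation, then the map is onto on $L$-finite vectors. An admissible unitarizable $(\fh,L)$-module is completely reducible. Taking orthogonal complements, one sees that it is isomorphic to the graded module of any decreasing filtration by submodules with zero intersection.

\section{Restriction of non-tempered representations}

Fix $\sigma$ and a real $\nu<\rho$, and write $I=I(\sigma,\nu)$. Let $j_0$ and $j_1$ be the least nonnegative integers with
\[
\nu+j_0\ge\rho_H,\qquad \nu+j_1>\rho_H .
\]
They are equal unless $\nu+j_0=\rho_H$.

\subsection{Taylor expansion along $S^\flat$}
Let $\cQ=\sum\cQ_j$ be the graded space of polynomials on $\bar N$. Let $\cP_j\subset\cQ_j$ consist of the left $\bar N_H$-invariant ones. As an $M_H$-module, $\cP_j$ is the space of polynomials of degree $j$ on $\fs\cong\bar\fn/\bar\fn_H$.

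In the chart $\bar N$, the algebra $\fg$ acts on $I$ by differential operators with polynomial coefficients. This makes $\cQ\otimes V$ a $(\fg,M)$-module. By \eqref{eq:dil}, $H_0$ acts on $\cQ_j\otimes V$ by $\nu+j$, so $\fg_i$ raises the degree by $i$. The subspace of $\bar\fn_H$-invariants is $\sum\cP_j\otimes V$.

For $f\in I$ and $g\in G$, let $T_jf(g)\in\cQ_j\otimes V$ be the term of degree $j$ in the Taylor series at $e$ of $x\mapsto f(gx)$, $x\in\bar N$. Then $T_jf(g)=T_j(\pi(g^{-1})f)(e)$ and
\begin{equation}\label{eq:T1}
\begin{gathered}
T_j(\pi(Z)f)(e)=Z\cdot T_{j-i}f(e)\quad(Z\in\fg_i),\\
T_jf(gma_t)=e^{-(\nu+j)t}m^{-1}\cdot T_jf(g).
\end{gathered}
\end{equation}
Exponentiating the first identity gives
\begin{equation}\label{eq:T2}
T_jf(gn)-T_jf(g)\in\sum_{i<j}\fn_H\,U(\fn_H)\,T_if(g),\qquad n\in N_H .
\end{equation}
Define closed $H$-invariant subspaces of $I$ by
\[
F^j=\{f\in I:\ T_if(h)=0\text{ for all }h\in H\text{ and }i<j\}.
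\]
Since $\bar N_HP_H$ is dense in $H$, it is enough to test the condition for $h\in\bar N_H$. Thus $f\in F^j$ if and only if $Xf|_{\bar N_H}=0$ for all homogeneous left invariant differential operators $X$ on $\bar N$ of degree less than $j$. By Taylor's formula and Lemma \ref{lem:r}, it is also equivalent that $|f|\le Cr^j$ on $K$. In particular $F^j$ is a module over $C^\infty(S)$.

\begin{lemma}\label{lem:filt}
\begin{enumerate}
\item The map $f\mapsto T_jf|_H$ induces an isomorphism $F^j/F^{j+1}\cong I^\flat(\cP_j\otimes V,\nu+j)$.
\item $I\cap L^2(\Omega,\sigma)=F^{j_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in F^j$. Since $F^j$ is $\fh$-invariant, \eqref{eq:T1} shows that $\bar\fn_H$ annihilates $T_jf(h)$. By \eqref{eq:T1} and \eqref{eq:T2}, $T_jf|_H$ lies in $I^\flat(\cP_j\otimes V,\nu+j)$. The kernel of the map is $F^{j+1}$.

For surjectivity it suffices, by a partition of unity and translation by $w$, to reach a section $\psi$ with compact support in $\bar N_H$. Take $\chi\in C_c^\infty(\fs)$ equal to $1$ near $0$, and set $f(y\exp s)=\chi(s)\psi(y)(\exp s)$. For $y_0\in\bar N_H$ and $x=y\exp s$ near $e$,
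\[
f(y_0x)=\psi(y_0y)(x)=\psi(y_0)(x)+O(|x|^{j+1}).
\]
Hence $f\in F^j$ and $T_jf|_H=\psi$.

(2) The function $|s|^{2j+2(\nu-\rho)}$ is integrable near $0\in\fs$ exactly when $\nu+j>\rho_H$, and the same is true on any open set of $\fs$ invariant under dilations. So $F^{j_1}\subset L^2(\Omega,\sigma)$. If $f\in F^j\setminus F^{j+1}$, then $|f(y\exp s)|\ge c|s|^j$ for $y$ in an open set and all small $s$ in such an invariant open set. Therefore $\|f\|_\Omega=\infty$ when $j<j_1$.
\end{proof}

\subsection{Boundedness of the traces}
For the rest of this section $J(\sigma,\nu)$ is unitarizable, and $\Lambda$, $E$, $\cH$ are as in Section 2.2. Let $\cH^j$ be the closure of $E\cap F^j$ in $\cH$.

\begin{proposition}\label{prop:trace}
We have $E\cap\cH^{j_0}=E\cap F^{j_0}$.
\end{proposition}

\begin{proof}
Let $X$ be a left invariant differential operator on $\bar N$, homogeneous of degree $j<j_0$, and let $\psi\in C_c(\bar N_H,V)$. The functionals
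\[
\Phi(f)=\int_{\bar N_H}\langle Xf(y),\psi(y)\rangle\,dy
\]
have common kernel $F^{j_0}$. So it suffices to show that each is bounded on $E$ for the norm of $\cH$.

Let $\varphi_\ep\ge0$ be a smooth approximate identity on $\bar N$ with supports in a fixed compact set. Let $X^*$ be the formal adjoint of $X$, and put
\[
\psi_\ep(x)=\int_{\bar N_H}\varphi_\ep(xy^{-1})\psi(y)\,dy,\qquad g_\ep=X^*\psi_\ep\in I(\sigma,2\rho-\nu).
\]
By \eqref{eq:ip}, $\Phi(f)=\lim(f,g_\ep)=\lim\langle f,\Lambda g_\ep\rangle_\cH$. It remains to bound
\[
\|\Lambda g_\ep\|_\cH^2=\int_{\bar N}\langle X\Lambda X^*\psi_\ep,\psi_\ep\rangle .
\]
By Lemma \ref{lem:kernel}, $X\Lambda X^*$ is convolution with a distribution that is smooth away from $e$ and homogeneous of degree $-\beta$, where $\beta=2\nu+2j<2\rho_H<2\rho$. Homogeneous distributions supported at $e$ have degree at most $-2\rho$. So this distribution is a locally integrable function bounded by $C|x|^{-\beta}$, and
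\[
|X\Lambda X^*\psi_\ep(x)|\le C\int_{\bar N}\varphi_\ep(z)\int_{\bar N_H}|y^{-1}z^{-1}x|^{-\beta}|\psi(y)|\,dy\,dz .
\]
For any $x'\in\bar N$, the set $\{y\in\bar N_H:|y^{-1}x'|<R\}$ has diameter $O(R)$, hence measure $O(R^{2\rho_H})$. As $\beta<2\rho_H$, the inner integral is bounded uniformly for $x$ and $z$ in compact sets. Finally the $\psi_\ep$ are bounded in $L^1$ and have supports in a fixed compact set. Thus $\|\Lambda g_\ep\|_\cH$ is bounded.
\end{proof}

\subsection{The lowest weight module}
Let $\cL=\sum\cL_j=U(\fn)V\subset\cQ\otimes V$ be the submodule generated by the constants. Applying $\bar\fn$ shows that every nonzero submodule of $\cQ\otimes V$ contains $V$. So $\cL$ is the irreducible $(\fg,M)$-module with lowest weight $(\sigma,\nu)$. Put
\[
\cL_j^\flat=\cL_j^{\bar\fn_H}=\cL_j\cap(\cP_j\otimes V),\qquad C_j=\cL_j/(\fn_H\cL)_j .
\]
As $\nu$ is real, $\cL$ carries the nondegenerate Hermitian Shapovalov form. For this form the $\cL_j$ are orthogonal and the adjoint of $Z\in\fg$ is $-\theta Z$. Hence
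\begin{equation}\label{eq:shap}
\dim C_j=\dim\cL_j^\flat .
\end{equation}

\begin{lemma}\label{lem:L}
For $0\le j<2(\rho-\nu)$ we have $\{T_jf(e):f\in E\}=\cL_j$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Let $j>0$ and assume it for smaller degrees. By \eqref{eq:T1} the left side contains $\cL_j$. Conversely, let $\xi$ be a functional on $\cQ_j\otimes V$ that vanishes on $\cL_j$. Consider the distribution
\[
\Phi(g)=\xi\big(T_j(\Lambda g)(e)\big),\qquad g\in I(\sigma,2\rho-\nu).
\]
By \eqref{eq:T1} and the induction hypothesis it is $N$-invariant. It has weight $\nu+j$, in the sense that $\Phi\circ\pi(a_t)=e^{(\nu+j)t}\Phi$.

An $N$-invariant distribution on the open cell $NwP$ has the form $\int_N\langle g(nw),v\rangle\,dn$, and this has weight $\nu$. So $\Phi$ is supported at $eP$. It is then a finite combination of Taylor coefficients of $g$ at $e$, whose weights are at least $2\rho-\nu$. Since $\nu+j<2\rho-\nu$, we get $\Phi=0$.
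\end{proof}

\subsection{The non-tempered part}

\begin{theorem}\label{thm:nt}
Let $J(\sigma,\nu)$ be unitarizable. Then
\[
J(\sigma,\nu)\big|_H\cong\sum_{0\le j<\rho_H-\nu}^{\oplus}J^\flat(\cL_j^\flat,\nu+j)\;\oplus\;\cH'\;\oplus\;\cH''.
\]
Here $\cH''$ is the closure of $E\cap L^2(\Omega,\sigma)$ in $L^2(\Omega,\sigma)$. The summand $\cH'$ is zero unless $\nu+j_0=\rho_H$, in which case it is a subrepresentation of $I^\flat(\cP_{j_0}\otimes V,\rho_H)$. In particular $\cH'\oplus\cH''$ is tempered.
\end{theorem}

\begin{proof}
We have $\cH\cong(\cH/\cH^{j_0})\oplus(\cH^{j_0}/\cH^{j_1})\oplus\cH^{j_1}$, and we treat the summands from right to left.

By Lemma \ref{lem:filt}(2), $E\cap F^{j_1}$ is dense in both $\cH^{j_1}$ and $\cH''$. Both Hilbert spaces embed continuously in $L^2(S)$. So the identity map of $E\cap F^{j_1}$ is closable from one to the other, with injective closure. Lemma \ref{lem:polar} gives $\cH^{j_1}\cong\cH''$, which is tempered by \eqref{eq:planch}.

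Put $\cH'=\cH^{j_0}/\cH^{j_1}$. If $j_1\neq j_0$, it contains a dense image of $(E\cap F^{j_0})/(E\cap F^{j_0+1})$. By Lemma \ref{lem:filt}(1) this is a submodule of the unitary principal series $I^\flat(\cP_{j_0}\otimes V,\rho_H)$. The claim on $\cH'$ follows from Section 2.4.

Let $\cE$ be the module of $L$-finite vectors in $E/(E\cap F^{j_0})$. It is admissible by Lemma \ref{lem:filt}(1). By Proposition \ref{prop:trace} it is the module of $L$-finite vectors of $\cH/\cH^{j_0}$. So $\cE$ is completely reducible, and it is the sum of its graded pieces $\cE_j\subset I^\flat(\cP_j\otimes V,\nu+j)$, $j<j_0$. As $\nu+j<\rho_H$, we obtain
\begin{equation}\label{eq:E}
\cE\cong\sum_{j<j_0}^{\oplus}\cE_j,\qquad \cE_j=J^\flat(U_j,\nu+j),
\end{equation}
where $U_j$ is the space of values of $\cE_j$ at $e$.

It remains to find $U_j$. Lemma \ref{lem:L} applies because $j<\rho_H-\nu<2(\rho-\nu)$, and it gives $U_j\subset\cL_j^\flat$. By the same lemma and by \eqref{eq:T1} and \eqref{eq:T2}, the assignment
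\[
f\longmapsto\big(h\mapsto T_jf(h)\bmod\fn_H\cL\big)
\]
is a homomorphism $\cE\to I^\flat(C_j,\nu+j)$ whose values at $e$ fill $C_j$. Its image is completely reducible, so it equals $J^\flat(C_j,\nu+j)$. Comparing with \eqref{eq:E} and using the uniqueness of Langlands parameters, we get $\dim C_j\le\dim U_j$. Now \eqref{eq:shap} gives $U_j=\cL_j^\flat$.
\end{proof}

\begin{remark}
Since $\cL^\flat_0=V$, the theorem has the following consequence. If $J(\sigma,\nu)$ is unitarizable and $\nu<\rho_H$, then $J^\flat(\tau,\nu)$ is unitarizable for every $M_H$-type $\tau$ of $\sigma$. It occurs discretely in $J(\sigma,\nu)$ with multiplicity exactly $[\sigma:\tau]$.
\end{remark}

\section{Restriction of complementary series}

\subsection{Approximation by functions supported in $\Omega$}
The next lemma also covers the quotients of Section 5. Let $\nu<\rho$, and let $B:I(\sigma,\nu)\to I(\sigma,2\rho-\nu)$ be a continuous intertwining operator with $(f,Bf)\ge0$. Let $\cH$ be the Hilbert space defined by the seminorm $\|f\|_\cH^2=(f,Bf)$.

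\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item Every $f\in F^{j_0}$ lies in the closure of $C_c^\infty(\Omega)$ in $\cH$.
\item For $f\in F^{j_1}$ there is a sequence in $C_c^\infty(\Omega)$ that converges to $f$ both in $\cH$ and in $L^2(\Omega,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kernel}, the kernel of $B$ has degree $-2(2\rho-\nu)<-2\rho$. It is therefore the sum of an integrable function and a distribution with compact support. So it is a finite sum of terms $X\kappa_X$, with $\kappa_X$ integrable and $X$ a homogeneous left invariant differential operator. Integration by parts and Young's inequality give
\[
\|f\|_\cH^2\le C\sum_X\|Xf\|^2_{L^2(\bar N)},\qquad f\in C_c^\infty(\bar N,V),
\]
for a finite set of such operators. The left side is invariant under $A$. Applying the inequality to the dilates \eqref{eq:dil}, we obtain for all $\ep>0$
\begin{equation}\label{eq:scaled}
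\|f\|_\cH^2\le C\sum_X\ep^{2(\nu-\rho+\deg X)}\|Xf\|^2_{L^2(\bar N)} .
\end{equation}

Let $f\in F^j$. By a partition of unity and translation by $w$, we may assume that $f$ has compact support in $\bar N$. Take $\chi\in C_c^\infty(\fs)$ equal to $1$ near $0$, and put $\chi_\ep(y\exp s)=\chi(\delta_{1/\ep}s)$ for $\ep\le1$. Then $f-\chi_\ep f\in C_c^\infty(\Omega)$.

Let $X$ be left invariant of degree $i$. The function $X\chi_1$ is left $\bar N_H$-invariant with compact support in $s$, so $|X\chi_\ep|\le C\ep^{-i}$. Taylor's formula gives $|Xf|\le C\ep^{j-i}$ on the support of $\chi_\ep$; for $i\ge j$ this is trivial. By the Leibniz rule $|X(\chi_\ep f)|\le C\ep^{j-i}$. The support of $\chi_\ep f$ has measure $O(\ep^{2(\rho-\rho_H)})$. So \eqref{eq:scaled} yields
\[
\|\chi_\ep f\|_\cH^2\le C\ep^{2(\nu+j-\rho_H)} .
\]

For $j=j_1$ this tends to zero, and so does $\|\chi_\ep f\|_\Omega$ by dominated convergence. This proves (2). For $j=j_0$ the family $\chi_\ep f$ is bounded in $\cH$, and $\langle\chi_\ep f,g\rangle_\cH=(\chi_\ep f,Bg)\to0$ for all $g\in I(\sigma,\nu)$. Hence $f-\chi_\ep f\to f$ weakly in $\cH$. A closed subspace is weakly closed, which proves (1).
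\end{proof}

\subsection{The branching law}

\begin{theorem}\label{thm:cs}
Let $I(\sigma,\nu)$, $\nu<\rho$, be a complementary series. Then
\begin{multline*}
I(\sigma,\nu)\big|_H\cong\int_{\mathbb R_+}^{\oplus}I^\flat(\cU,\rho_H+\mathrm it)\,dt\;\oplus\;\sum_D^{\oplus}m(D)\,D\\
\oplus\sum_{0\le j<\rho_H-\nu}^{\oplus}I^\flat(\cP_j\otimes V,\nu+j),
\end{multline*}
with $\cU$ and $m(D)$ as in \eqref{eq:planch}. For $j<\rho_H-\nu$ and every $M_H$-type $\tau$ of $\cP_j\otimes V$, the representation $I^\flat(\tau,\nu+j)$ is a complementary series of $H$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:nt} with $E=I(\sigma,\nu)$. Since $E\supset C_c^\infty(\Omega)$, we have $\cH''=L^2(\Omega,\sigma)$, which is decomposed in \eqref{eq:planch}. Lemma \ref{lem:cut}(1) with $B=\Lambda^{-1}$ gives $\cH^{j_0}=\cH^{j_1}$, so $\cH'=0$. By Lemma \ref{lem:filt}(1), $\cE_j$ is the whole Harish-Chandra module of $I^\flat(\cP_j\otimes V,\nu+j)$. By \eqref{eq:E} each $I^\flat(\tau,\nu+j)$ then coincides with $J^\flat(\tau,\nu+j)$, and it is unitarizable.
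\end{proof}

\begin{remark}
For $\nu\ge\rho_H$ the restriction does not depend on $\nu$, and its only discrete components are discrete series. So a spherical complementary series $I(1,\nu)$, $\nu<\rho$, contains $I^\flat(1,\nu)$ discretely if and only if $\nu<\rho_H$.

The theorem also covers the symmetric subgroups not considered in \cite{Z}. For $SO_0(n,1)\subset SU(n,1)$, $n\ge2$, we have $\rho_H=(n-1)/2$, and $\fs$ has dimension $n-1$ in degree one and dimension $1$ in degree two. For $U(n,1)\subset Sp(n,1)$ we have $\rho_H=n$, and these dimensions are $2n-2$ and $2$. For $Sp(2,1)Sp(1)\subset F_{4(-20)}$ we have $\rho_H=5$. The spherical complementary series of $F_{4(-20)}$ has $\nu>6$, so all its members have the same restriction to this subgroup.
\end{remark}

\section{Restriction of the spherical principal series and its quotients}

\subsection{The quotients $\cW_k$}
In this section $\sigma$ is trivial and $(G,H)$ is one of the pairs
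\begin{gather*}
\big(SU(n,1),\,S(U(m,1)\times U(n-m))\big),\quad\big(Sp(n,1),\,Sp(m,1)\times Sp(n-m)\big),\\
\big(F_{4(-20)},\,Spin(8,1)\big).
\end{gather*}
Here $1\le m<n$, and $n=2$, $m=1$ for the last pair. The pairs of \cite{Z} are obtained by taking $m=n-1$ and dropping the compact factor. The real case is contained in \cite{MO}.

Let $\bF=\mathbb C,\mathbb H,\mathbb O$ respectively, and $d=\dim_{\mathbb R}\bF$. Then
\[
\rho=\tfrac{d(n+1)}2-1,\qquad\rho_H=\tfrac{d(m+1)}2-1 .
\]
We write $x=(x',x'')\in\fp=\bF^m\oplus\bF^{n-m}$, with $\fp_H=\bF^m$, and put $u=|x''|^2$. The group $L$ is transitive on $S^\flat\times\Sigma$. The space $\fs$ lies in degree one and is identified with $\bF^{n-m}$.

For $\xi\in\Sigma$, the elements $H_0$ and $\xi$ generate a copy of $\mathfrak{so}(2,1)$. Computing in this subalgebra, with $\xi$ also denoting a representative in $K$, one finds
\begin{equation}\label{eq:at}
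a_t\xi=(\tanh t)H_0+(\sech t)\,\xi\ \text{ in }S,\qquad e^{\eta(a_t\xi)}=\cosh t .
\end{equation}
Consequently $r=|x''|$ on $S$.

The Hopf fibration of $S$ is $K$-equivariant. Its fibres are great spheres of dimension $d-1$, on which $u$ is constant. Let $W^{p,q}$ be the space of spherical harmonics of degree $p$ on $S$ whose restrictions to the fibres are spherical harmonics of degree $q$. We use two results of Johnson and Wallach \cite{JW,Jo}, recalled in \cite[Sections 2, 3.1 and 4.2]{Z}.

First, $L^2(S)$ is the sum of the $W^{p,q}$ with $p\ge q\ge0$ and $p-q$ even. For $\bF=\mathbb H,\mathbb O$ these are the $K$-types. For $\bF=\mathbb C$, the space $W^{p,q}$ is the sum of the $K$-types of bidegrees $(\frac{p\pm q}2,\frac{p\mp q}2)$.

Second, $I(1,\nu)$ is a complementary series for $d-2<\nu<\rho$. Its invariant form is $\sum\lambda_\nu(p,q)\|f_{p,q}\|^2$, where $f_{p,q}$ is the component of $f$ in $W^{p,q}$ and
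\begin{equation}\label{eq:lambda}
\lambda_\nu(p,q)=\frac{\Gamma\big(\rho+1-\frac{d+\nu}2+\frac{p-q}2\big)\,\Gamma\big(\rho-\frac\nu2+\frac{p+q}2\big)}{\Gamma\big(1+\frac{\nu-d}2+\frac{p-q}2\big)\,\Gamma\big(\frac\nu2+\frac{p+q}2\big)} .
\end{equation}

By analytic continuation this form is invariant for all $\nu<\rho$. At
\[
\nu_k=d-2-2k,\qquad k=0,1,2,\dots,
\]
the number \eqref{eq:lambda} is zero for $p-q\le2k$ and positive otherwise. Thus $\cM_k=\sum_{p-q\le2k}W^{p,q}$ is a submodule, and the quotient completes to a unitary representation $\cW_k$. These are the quotients considered in \cite{Z}, with the index shifted by one for $\bF=\mathbb H$.

\subsection{Restriction of spherical harmonics}
Let $\cY'_{\ell'}$ and $\cY_\ell$ be the spaces of homogeneous harmonic polynomials in $x'$ and in $x''$, of degrees $\ell'$ and $\ell$. Put $\cY^q_{\ell',\ell}=(\cY'_{\ell'}\otimes\cY_\ell)\cap W^{\ell'+\ell,q}$.

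\begin{lemma}\label{lem:harm}
We have $\cY'_{\ell'}\otimes\cY_\ell=\sum_q\cY^q_{\ell',\ell}$ and
\begin{equation}\label{eq:Mk}
\cM_k=\sum_{\ell',\ell,q}^{\oplus}\cY^q_{\ell',\ell}\otimes\big\{\phi\in\mathbb C[u]:\deg\phi\le k-\tfrac12(\ell'+\ell-q)\big\}.
\end{equation}
A given $L$-type occurs in $W^{p,q}$ for only finitely many $q$, and it has finite multiplicity in $\cM_k$.
\end{lemma}

\begin{proof}
The space $\cY'_{\ell'}\otimes\cY_\ell$ consists of the spherical harmonics of degree $\ell'+\ell$ that are $O(|x'|^{\ell'}|x''|^\ell)$ on $S$. Indeed, such a polynomial is homogeneous in each of $x'$ and $x''$, and hence harmonic in each. The projection onto degree $q$ along the fibres preserves spherical harmonics of a given degree. It also preserves this bound, since $u$ is constant on the fibres. This proves the first claim.

By separation of variables, the spherical harmonics of degree $p$ are the sum of the spaces $(\cY'_{\ell'}\otimes\cY_\ell)P_t(u)$ with $\ell'+\ell+2t=p$. Here $P_t$ is a Jacobi polynomial of degree $t$ depending on $\ell'$ and $\ell$. Multiplication by $P_t(u)$ does not change $q$. So $W^{p,q}$ is the sum of the spaces $\cY^q_{\ell',\ell}P_t(u)$, and \eqref{eq:Mk} follows.

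Finally, $L$ is transitive on $S^\flat\times\Sigma$. Hence a given $L$-type occurs in only finitely many $\cY'_{\ell'}\otimes\cY_\ell$, and there $q\le\ell'+\ell$.
\end{proof}

Since $\cY_\ell$ is an $L$-module, we may realize $I^\flat(\cY_\ell,\mu)$ on $C^\infty(S^\flat)\otimes\cY_\ell$. Its $L$-finite vectors are then $\sum_{\ell'}\cY'_{\ell'}\otimes\cY_\ell$. For $\ell\ge0$ and $i\in\mathbb Z$ define
\[
\mu_{\ell,i}=d-2+\ell-2i,\qquad I_{\ell,i}=I^\flat(\cY_\ell,\mu_{\ell,i}),\qquad \cZ_{\ell,i}=\sum_{\ell'+\ell-q\le2i}\cY^q_{\ell',\ell}\subset I_{\ell,i},
\]
where the sum is over $\ell'$ and $q$. Note that $\cZ_{\ell,i}=0$ for $i<0$, while $\cZ_{\ell,i}\supset\cY^\ell_{0,\ell}\ne0$ for $i\ge0$.

\begin{lemma}\label{lem:graded}
Let $\nu=\nu_k$. Then $F^j/F^{j+1}$ is the sum of the $I_{\ell,i}$ with $i\le k$ and $\mu_{\ell,i}=\nu+j$. The image of $\cM_k\cap F^j$ in it is the sum of the corresponding $\cZ_{\ell,i}$. In particular each $\cZ_{\ell,i}$ is an $(\fh,L)$-submodule of $I_{\ell,i}$.
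\end{lemma}

\begin{proof}
We have $\cP_j=\sum_{\ell+2a=j}u^a\cY_\ell$, and $\nu+\ell+2a=\mu_{\ell,k-a}$. The space $F^j$ consists of the functions that are $O(|x''|^j)$. Up to a constant, the map of Lemma \ref{lem:filt}(1) takes the leading Taylor term in $x''$. A function $Y\phi(u)$ with $0\ne Y\in\cY^q_{\ell',\ell}$ has order $\ell+2a$ when $\phi$ has a zero of order $a$ at $0$. Its leading term is then a nonzero multiple of $Yu^a$. Leading terms from different triples $(\ell',\ell,q)$ are linearly independent. By \eqref{eq:Mk}, the term $Yu^a$ arises from $\cM_k$ exactly when $\ell'+\ell-q\le2(k-a)$.
\end{proof}

\subsection{Discrete series in $L^2(\Omega)$}
We identify $f\in I(1,\nu)$ with the function $r^\nu f$ on $\Omega$. Then the spaces $L^2(\Omega,1)$ for all $\nu$ become the single space $L^2(\Omega)$ of the invariant measure. Let $\cK_k$ be the closure in $L^2(\Omega)$ of $\cM_k\cap F^{j_1}$, taken at $\nu=\nu_k$. Since $\cU=\sum\cY_\ell$, the continuous part of \eqref{eq:planch} is
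\[
\mathcal C=\sum_{\ell\ge0}^{\oplus}\int_{\mathbb R_+}^{\oplus}I^\flat(\cY_\ell,\rho_H+\mathrm it)\,dt .
\]

\begin{proposition}\label{prop:ds}
We have
\[
L^2(\Omega)\cong\mathcal C\oplus\sum_{\substack{\ell\ge0,\ i\ge0\\ \mu_{\ell,i}>\rho_H}}^{\oplus}\cZ_{\ell,i},\qquad
L^2(\Omega)\ominus\cK_k\cong\mathcal C\oplus\sum_{\substack{\ell\ge0,\ i>k\\ \mu_{\ell,i}>\rho_H}}^{\oplus}\cZ_{\ell,i}.
\]
Each $\cZ_{\ell,i}$ in these sums is a nonzero finite sum of discrete series.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:harm}, $\cK_k$ is admissible. By Lemma \ref{lem:graded} and Section 2.4 it is the sum of the $\cZ_{\ell,i}$ with $0\le i\le k$ and $\mu_{\ell,i}>\rho_H$. By \eqref{eq:planch} its irreducible components are discrete series. We have $\cK_k\subset\cK_{k+1}$, because $u\cM_k\subset\cM_{k+1}$ and $r^2=u$. As all multiplicities are finite, $\cK_{k+1}\ominus\cK_k$ is the sum of the terms with $i=k+1$. It remains to show that the union of the $\cK_k$ is dense in the discrete part of $L^2(\Omega)$.

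The space $L^2(\Omega)$ is a sum of representations $\Ind_L^H\gamma$, where $\gamma\subset\cY^q_{0,\ell}$ is irreducible under $L$. Such a $\gamma$ stays irreducible under $M_H$. For $\bF=\mathbb C,\mathbb H$, this is because $L$ and $M_H$ have the same image in $GL(\bF^{n-m})$. For $\bF=\mathbb O$, it is the irreducibility of $\cY_\ell$ under $Spin(7)$. By Schur's lemma and \eqref{eq:at}, the copies of $\gamma$ in $\Ind_L^H\gamma$ consist of the functions
\[
\phi(t)\,Y(x''/|x''|),\qquad Y\in\gamma,\quad|x''|=\sech t,
\]
with $\phi\in L^2(\mathbb R_+,\sinh^{dm-1}t\cosh^{d-1}t\,dt)$. By Frobenius reciprocity, every irreducible subrepresentation of $\Ind_L^H\gamma$ is generated by such a function. There $\phi$ is a smooth even eigenfunction of the radial part of the Casimir operator of $H$.

We apply the standard formula for this radial part \cite[Chapter VIII]{Kn}. The part of $\operatorname{Lie}L$ belonging to the roots $\pm1$ acts trivially on $\Sigma$. The part belonging to $\pm2$ acts by vector fields whose sum of squares is the Laplacian of the Hopf fibres, and this equals $-q(q+d-2)$ on $\gamma$. So, up to an additive constant, the radial part is
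\[
\partial_t^2+\big((dm-1)\coth t+(d-1)\tanh t\big)\partial_t+q(q+d-2)\sech^2t .
\]
Conjugation by $\cosh^qt$ turns it into a Jacobi operator. Its smooth even eigenfunction with eigenvalue $\lambda^2-\rho_H^2$, $\operatorname{Re}\lambda\ge0$, is
\[
\phi(t)=\cosh^qt\;{}_2F_1\Big(\frac{\rho_H+q+\lambda}2,\frac{\rho_H+q-\lambda}2;\frac{dm}2;-\sinh^2t\Big).
\]
By the asymptotics of the hypergeometric function \cite[Section 2]{Ko}, it is square integrable exactly when $\rho_H+\lambda=q+d-2-2b>\rho_H$ for an integer $b\ge0$. Euler's transformation then shows that $\phi$ is a linear combination of the functions $\sech^{q+d-2-2c}t$ with $0\le c\le b$.

Take $k\ge b+(\ell-q)/2$ and put $a=k-(\ell-q)/2-c\ge0$. Then
\[
(\sech t)^{q+d-2-2c}\,Y(x''/|x''|)=r^{\nu_k}\,Y(x'')u^a .
\]
By \eqref{eq:Mk}, $Y(x'')u^a\in\cM_k$. It lies in $F^{j_1}$ because $\nu_k+\ell+2a=q+d-2-2c>\rho_H$. So every irreducible subrepresentation of $\Ind_L^H\gamma$ lies in some $\cK_k$.
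\end{proof}

\subsection{The branching laws}

\begin{theorem}\label{thm:sph}
For $d-2<\nu<\rho$,
\[
I(1,\nu)\big|_H\cong\mathcal C\oplus\sum_{\substack{\ell\ge0,\ i\ge0\\ \mu_{\ell,i}>\rho_H}}^{\oplus}\cZ_{\ell,i}\;\oplus\sum_{\substack{\ell\ge0,\ a\ge0\\ \nu+\ell+2a<\rho_H}}^{\oplus}I^\flat(\cY_\ell,\nu+\ell+2a).
\]
For every $k\ge0$,
\begin{equation}\label{eq:Wk}
\cW_k\big|_H\cong\mathcal C\oplus\sum_{\substack{\ell\ge0,\ i>k\\ \mu_{\ell,i}>\rho_H}}^{\oplus}\cZ_{\ell,i}\;\oplus\sum_{\substack{\ell\ge0,\ i\le k\\ \mu_{\ell,i}<\rho_H}}^{\oplus}I_{\ell,i}/\cZ_{\ell,i}.
\end{equation}
The last sum in \eqref{eq:Wk} includes negative $i$. It is a finite sum of irreducible unitary representations.
\end{theorem}

\begin{proof}
The first formula follows from Theorem \ref{thm:cs} and Proposition \ref{prop:ds}.

For the second, let $\nu=\nu_k$ and $Bf=\sum\lambda_\nu(p,q)f_{p,q}$. This operator is continuous on smooth functions, since $\lambda_\nu$ grows polynomially. So Lemma \ref{lem:cut} applies with $\cH=\cW_k$. Let $\cH_0$ be the closure of $C_c^\infty(\Omega)$ in $\cW_k$.

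\emph{The subspace $\cH_0$.} Convergence in $L^2(\Omega,1)$ implies convergence of every component $f_{p,q}$. Hence the natural map $C_c^\infty(\Omega)\to\cH_0$ is closable as an operator on $L^2(\Omega,1)$. Let $T$ be its closure. By Lemma \ref{lem:cut}(2), $\ker T\supset\cK_k$.

Conversely, let $f\in\ker T$ be $L$-isotypic. Then $f_{p,q}=0$ for $p-q>2k$. The isotypic components of $\cM_k$ are finite dimensional, so $f\in\cM_k$. Then $f\in F^{j_1}$ by Lemma \ref{lem:filt}(2). Thus $\ker T=\cK_k$. By Lemma \ref{lem:polar}, $\cH_0\cong L^2(\Omega)\ominus\cK_k$, and Proposition \ref{prop:ds} gives the first two terms of \eqref{eq:Wk}.

\emph{The quotient $\cW_k/\cH_0$.} By Lemma \ref{lem:cut}(1) there is a map with dense image
\begin{equation}\label{eq:quot}
I(1,\nu)/(F^{j_0}+\cM_k)\longrightarrow\cW_k/\cH_0 ,
\end{equation}
and its source is admissible. We show that it is injective on $L$-finite vectors.

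Fix an $L$-type. On its isotypic component $q$ is bounded, by Lemma \ref{lem:harm}. There Stirling's formula gives $\lambda_\nu(p,q)\asymp(1+p)^{2(\rho-\nu)}$ for $p-q>2k$. So on this component the norm of $\cW_k$ is equivalent to the ordinary Sobolev norm of order $\rho-\nu$ on $S$, taken modulo a finite dimensional subspace of $\cM_k$.

Let $f$ be a smooth function of this type whose class lies in $\cH_0$. Then there are $f_i\in C_c^\infty(\Omega)$, and $g_i$ in that finite dimensional subspace, with $f_i+g_i\to f$ in the Sobolev norm. The codimension of $S^\flat$ is $2(\rho-\rho_H)$. By the classical trace theorem, derivatives of order $j$ restrict continuously from this Sobolev space to $L^2(S^\flat)$ when $\rho-\nu-j>\rho-\rho_H$, that is, when $j<j_0$. Hence the derivatives of order less than $j_0$ of $g_i$ converge on $S^\flat$ to those of $f$. As the $g_i$ lie in a finite dimensional space, $f\in F^{j_0}+\cM_k$.

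So \eqref{eq:quot} is an isomorphism on $L$-finite vectors. By Section 2.4, $\cW_k/\cH_0$ is the sum of the graded pieces of the source. By Lemma \ref{lem:graded} these are the modules $I_{\ell,i}/\cZ_{\ell,i}$ with $i\le k$ and $\mu_{\ell,i}<\rho_H$.
\end{proof}

\begin{remark}
The component of \cite[Theorem 3.9]{Z} is the term $(\ell,i)=(0,k)$ in the last sum of \eqref{eq:Wk}. This term vanishes when $m=1$, since then $q=\ell'$ on $\cY^q_{\ell',0}$. For $F_{4(-20)}$ we have $\mu_{\ell,i}=6+\ell-2i$ and $\rho_H=7$. So $\cW_k$ contains the nonzero sums of discrete series $\cZ_{\ell,i}$ for all $i>k$ and $\ell\ge2i+2$. For the same group, $I(1,\nu)$ contains exactly one complementary series of $Spin(8,1)$ discretely when $6<\nu<7$, and none when $7\le\nu<11$.
\end{remark}

\end{document}
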